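\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathcal{F}}
\newcommand{\EV}{\mathcal{EV}}
\newcommand{\LP}{\mathrm{LP}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\up}[1]{\lceil #1\rceil}
\newcommand{\price}{\mathrm{pr}}

\begin{document}

\title{Frugal Auctions for Arbitrary Set Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how much a truthful mechanism must pay to hire a team in an
arbitrary monopoly-free set system with $n$ agents. Competitive
mechanisms were known only for a few classes of set systems. We
associate with every set system a finite linear program whose value is
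a lower bound on the frugality ratio, and we turn its solutions into
mechanisms.

For every monotone benchmark, we obtain a deterministic
$O(\log n/\log\log n)$-competitive mechanism for \emph{all} set
systems, together with a lower bound in closed form. For the Nash
Equilibrium benchmark, which is not monotone, we obtain a randomized
constant-competitive mechanism for all set systems. We also obtain
deterministic mechanisms that are constant-competitive for Vertex Cover
and $O(\log mn)$-competitive for Set Cover with $m$ elements. The
mechanisms take exponential time.

We also show that the earlier methods cannot give such results. Lower
bounds that compare agents in pairs can be off by a factor $\Omega(n)$,
already for Vertex Cover. The eigenvector mechanism of Kempe, Salek,
and Moore can be off by the same factor, contrary to its original
analysis.
\end{abstract}

\section{Introduction}

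A buyer often needs several sellers at once. A carrier has to lease
enough links to connect two sites, and a city has to contract enough
depots to serve every district. In the model of \emph{hiring a team}
\cite{AT02,ESS,KKT,Talwar}, the groups of agents who can do the job are
the \emph{feasible sets} of a set system. Each agent has a private cost
and submits a bid, and the buyer selects a feasible set and pays its
members.

A \emph{truthful} mechanism makes it optimal for every agent to bid her
cost, and it has to pay a premium for this. Its \emph{frugality ratio}
is the worst-case ratio between its total payment and a benchmark,
usually the payment $\nu$ in a Nash Equilibrium of the first-price
auction \cite{EGG,KKT}. The best possible ratio $\Phi$ depends on the
set system. A mechanism is \emph{competitive} for a class of set
systems if it comes close to $\Phi$ on each member of the class.

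Competitive mechanisms have been designed one class at a time: for
paths, $k$-flows, cuts, and vertex covers \cite{CEGP,KKT,KSM}. They
share a recipe. One discards agents until the remaining competition is
described by a graph, scales the bids by an eigenvector associated with
this graph, and runs VCG. The lower bounds let two adjacent agents bid
against each other.

Kempe, Salek, and Moore \cite{KSM} end their paper by asking which
classes of set systems have constant-competitive mechanisms. They name
as the main obstacle the lack of lower bounds that go beyond pairwise
comparisons. Since $\Phi$ is an infimum, a nearly optimal mechanism
always exists. The question thus asks for a construction, together with
a lower bound that certifies it. We give one construction and one lower
bound for all set systems, in general up to a logarithmic factor.

\subsection{Our Contributions}

We define a finite linear program whose variables are take-it-or-leave-it
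offers. Its value $\rho$ is at most $\Phi$. Its dual solutions are
weights on cost vectors, and they may involve any number of agents at
once. Our main result is that this lower bound is nearly tight, because
solutions of the program can be turned into mechanisms.

\begin{enumerate}
\item For every set system and every monotone benchmark, there is a
  deterministic mechanism with frugality ratio
  $O(\log n/\log\log n)\cdot\rho$. Lower bounds given by one closed
  formula are tight up to the same factor (Theorem~\ref{thm:general}).
  If the benchmark is the cost of a cheapest monopoly-free set, the
  ratio improves to $O(\Phi+\log n)$. This is constant-competitive
  whenever $\Phi\ge\log n$ (Theorem~\ref{thm:additive}).

\item For every set system and the benchmark $\nu$, there is a
  truthful-in-expectation mechanism with ratio $12\rho$
  (Theorem~\ref{thm:random}). There is also a deterministic mechanism
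  that pays at most $O(\log n)\cdot\rho\cdot\nu(c')$, where $c'$ is
  the cost vector rounded up by a factor of at most $1+1/\log n$
  (Theorem~\ref{thm:general}).

\item If feasibility is described by $m$ covering constraints of size
  at most $r$, there is a deterministic mechanism with ratio
  $O(\min\{r,\log mn\})\cdot\rho$ against $\nu$ itself
  (Theorem~\ref{thm:setcover}). For Vertex Cover, it is
  $24$-competitive.
\end{enumerate}

The difficulty in rounding is that an agent's offer may not depend on
her own bid, while the agents who accept must always form a feasible
set. For arbitrary set systems, we choose a feasible set
\emph{independently for every bid vector}, and offer each agent the
highest bid at which she was chosen. On a geometric grid, this loses
only a constant factor in expectation. We then show that all scales of
bids can be served by a single table with $O(\log n)$ levels per agent.
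As a result, each payment depends on only polynomially many choices,
and the Lov\'asz Local Lemma applies.

Section~\ref{sec:limits} explains why a new approach is needed. For
every fixed $k$, there are Vertex Cover instances with
$\Phi=\Omega(n)$ on which cost vectors with at most $k$ non-zero
entries can prove only a constant lower bound. There are also instances
with $\Phi\le2$ on which the eigenvector mechanism of \cite{KSM} has
ratio $\Omega(n)$. Hence the Vertex Cover theorem of \cite{KSM} is
false for the benchmark for which it is stated, and the third result
above replaces it. Finally, with covering constraints of size three,
every combination of pruning and fixed multipliers can fail by a factor
$\Omega(n)$.

We fall short of a complete answer in two respects. First, our
deterministic guarantee for general set systems is logarithmic rather
than constant. Second, under $\nu$, it refers to the rounded vector
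$c'$. Like the Vertex Cover mechanism of \cite{KSM}, our mechanisms do
not run in polynomial time; they take time $2^{O(n\log n)}$.

\subsection{Relationship to Past Work}

Frugality was introduced by Archer and Tardos \cite{AT02} and extended
to general set systems by Talwar \cite{Talwar}. Karlin, Kempe, and
Tamir \cite{KKT} proposed equilibrium benchmarks and competitiveness.
The benchmark $\nu$ is the variant $\mathrm{NTUmax}$ of Elkind,
Goldberg, and Goldberg \cite{EGG}. They observed that a tie can keep a
whole clique from raising its bids, and two of our examples use this
effect.

The papers closest to ours are \cite{KSM} and that of Chen, Elkind,
Gravin, and Petrov \cite{CEGP}. The latter gives optimal mechanisms for
$k$-flows and for vertex covers of locally sparse graphs. It suggests
that pruning and scaling may fail when few pairs of agents compete
directly, and asks for a formal statement and an alternative. We
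provide both. Hajiaghayi, Khani, and Seddighin \cite{HKS} reported that
the analysis in \cite{KSM} contains an error. They changed to a
monotone benchmark, showed that the eigenvector mechanism is
constant-competitive for it, and also treated knapsack auctions. We are
not aware of an earlier counterexample to the theorem itself.

We borrow several ideas. Chen, Gravin, and Lu \cite{CGL} characterize
optimal randomized digital goods auctions, for all monotone benchmarks,
through a linear program over offers on a geometric grid. Minooei and
Swamy \cite{MS} use linear programming for Bayesian payment
minimization in covering problems. Digital goods auctions were
derandomized by Aggarwal et al.~\cite{AFGHIS} and, using the Local
Lemma, by Ben-Zwi, Newman, and Wolfovitz \cite{BNW}. In that setting
every set of winners is feasible and the loss is additive. Excluding
variables that alone exceed a budget is an idea of Lenstra, Shmoys, and
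Tardos \cite{LST}. Threshold rounding is due to Hochbaum
\cite{Hochbaum}. For rounding sparse programs with the Local Lemma, see
Srinivasan \cite{Srinivasan}.

\section{Preliminaries}

A set system $(E,\F)$ has $n\ge2$ agents. We assume that supersets of
feasible sets are feasible, and that $\emptyset\notin\F$. A set
$U\subseteq E$ is \emph{monopoly-free} if, for every agent $e$, it
contains a feasible set that omits $e$. We assume that $E$ is
monopoly-free.

A \emph{clause} is an inclusion-minimal set that meets every feasible
set. A set is feasible if and only if it meets every clause. For Vertex
Cover, the clauses are the edges.

Costs $c_e$ and bids $b_e$ are non-negative. We write
$c(S)=\sum_{e\in S}c_e$, and $(t,c_{-e})$ for the vector $c$ with entry
$e$ replaced by $t$. Logarithms are to base 2 unless written $\ln$.

We use the standard description of truthfulness \cite{AT01,Myerson}.
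Suppose that agent $e$ is hired with a probability $X_e(b)$ that is
non-increasing in $b_e$, and that her expected payment is the finite
quantity
\begin{equation}\label{eq:payment}
\int_0^\infty X_e\bigl(\max\{t,b_e\},b_{-e}\bigr)\,dt .
\end{equation}
Then the mechanism is truthful in expectation. If $X_e$ takes only the
values 0 and 1, then \eqref{eq:payment} pays each winner her
\emph{threshold bid} and each loser nothing. All deterministic truthful
mechanisms that pay losers nothing have this form. Unless stated
otherwise, mechanisms are deterministic and truthful.

We also use two probabilistic tools \cite{AS}. By the Chernoff bound, a
sum of independent $[0,1]$-valued variables with mean at most $\eta$
exceeds $k\ge\eta$ with probability at most $(\mathrm{e}\eta/k)^k$.
This is at most $2^{-k}$ when $k\ge6\eta$. The Local Lemma concerns
finitely many events determined by independent variables. Suppose that
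each has probability at most $p$ and shares variables with at most $D$
others. If $\mathrm{e}p(D+1)\le1$, then some outcome avoids them all.

\subsection{Benchmarks and Frugality Ratios}

Let $S$ be a cheapest feasible set for $c$. The \emph{Nash Equilibrium
benchmark} $\nu(c)$ is the maximum of $x(S)$ over all $x\ge c$ that
agree with $c$ outside $S$ and for which $S$ remains cheapest. We call
a maximizer $x$ the \emph{Nash bids}. Every agent is omitted by some
set that is cheapest for $x$, since otherwise her bid could be raised.

Let $W(c)=\max_{T\in\F}c(E\setminus T)$. Every $x\ge c$ satisfies
$W(x)\ge x(E\setminus S)\ge c(E\setminus S)=W(c)$. Equality holds
throughout exactly when $x$ meets the conditions above. Therefore
\begin{equation}\label{eq:nu}
\nu(c)=\max\{x(E): x\ge c,\ W(x)\le W(c)\}-W(c).
\end{equation}

We measure the \emph{scale} of a cost vector by
\[
\sigma(c)=\max_{e\in E}\ \min_{T\in\F:\,e\notin T}\ \max_{e'\in T}c_{e'} .
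\]
This is the least $p$ for which $\{e:c_e\le p\}$ is monopoly-free. The
function $\sigma$ is non-decreasing. It commutes with applying a
non-decreasing function to all coordinates, and it satisfies
$\sigma(c)\le\max\{c_e,\sigma(0,c_{-e})\}$.

\begin{definition}
A \emph{monotone benchmark} is a non-decreasing function $g$ of the
cost vector such that $g(tc)=t\,g(c)$ for $t>0$ and
$\sigma\le g\le n^2\sigma$. A \emph{benchmark} is either $\nu$ or a
monotone benchmark.

The \emph{frugality ratio} of a mechanism against $g$ is the least
$\lambda$ such that its (expected) total payment is at most
$\lambda g(c)$ for all $c$. The infimum over all deterministic truthful
mechanisms is $\Phi_g$. A mechanism is \emph{$\beta$-competitive} if
its ratio is at most $\beta\Phi_g$.
\end{definition}

One monotone benchmark is the envelope $\sup_{c'\le c}\nu(c')$. Another
is the cost $\kappa(c)$ of a cheapest monopoly-free set. For $k$-flows
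and cuts, $\kappa$ is the cost of the $(k+1)$-flow and of the double
cut selected in \cite{KSM}. Although $\nu$ is not monotone, it is
stable under small perturbations.

\begin{lemma}\label{lem:nu}
For all cost vectors $c,c'$:
\begin{enumerate}
\item[(a)] $\sigma(c)\le\nu(c)\le n^2\sigma(c)$.
\item[(b)] $|\nu(c)-\nu(c')|\le 2n^2\|c-c'\|_\infty$.
\item[(c)] Truncating all costs at a value $L>n^2\sigma(c)$ does not
  change $\nu(c)$.
\item[(d)] If $c\le c'\le(1+\frac1{6n^4})c$, then $\nu(c')\le2\nu(c)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $x$ be the Nash bids. Each agent is omitted by a feasible set
$T$ with $c(T)\le x(T)=\nu(c)$, which gives the lower bound. Each
$e\in S$ is also omitted by a feasible $T$ whose costs are all at most
$\sigma(c)$. Then
$x_e\le x(S\setminus T)\le c(T\setminus S)\le n\sigma(c)$.

(b) Let $\delta=\|c-c'\|_\infty$. Let $x'$ be the Nash bids for $c'$,
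and let $I^*$ be the complement of a cheapest set for $c'$. Put
$y_e=\max\{x'_e-c'_e-n\delta,0\}$ and $x=c+y$. Let $I$ be the
complement of any feasible set. If $y(I)=0$, then $x(I)\le W(c)$.
Otherwise, since $x'(I)\le c'(I^*)$,
\[
x(I)\le c(I)-c'(I)+c'(I^*)-n\delta\le c(I^*)\le W(c).
\]
So $x$ is allowed in \eqref{eq:nu}. The cheapest costs for $c$ and $c'$
differ by at most $n\delta$, and $y(E)\ge x'(E)-c'(E)-n^2\delta$. Hence
$\nu(c)\ge\nu(c')-(n^2+n)\delta$. The claim follows by symmetry.

(c) Let $a,a'$ be the original and the truncated vector, in either
order. They have the same scale. Let $x$ be the Nash bids for $a$, with
winning set $S$. By (a), $x(S)<L$, so $S$ contains no truncated agent.
Replace the entries of $x$ outside $S$ by those of $a'$. A set with a
truncated agent still costs at least $L$, and all other sets keep their
cost. So $S$ stays cheapest, and \eqref{eq:nu} gives
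$\nu(a')\ge\nu(a)$.

(d) If $\sigma(c)=0$, both sides vanish. Otherwise truncate both
vectors at $3n^2\sigma(c)$. They now differ by at most
$\sigma(c)/(2n^2)$ in each entry. By (b) and (c),
$\nu(c')\le\nu(c)+\sigma(c)$.
\end{proof}

\begin{lemma}\label{lem:trivial}
For every benchmark $g$, we have $n^{-2}\le\Phi_g\le n$.
\end{lemma}

\begin{proof}
If all costs are 1, then $g\le n^2$ and the payment is at least 1. For
the upper bound, offer each agent $e$ the price $\sigma(0,b_{-e})$, and
hire all who accept. Each price is at least
$\min_{T\in\F}\max_{e'\in T}b_{e'}$, so a feasible set accepts. The
total payment is at most $n\sigma(b)$.
\end{proof}

\section{The Limits of Pairwise Comparisons}\label{sec:limits}

In this section the benchmark is $\nu$. For Vertex Cover, $W(c)$ is the
maximum weight of an independent set.

We recall the mechanism $\EV$ of \cite{KSM}. Let $\nu_v=\nu(\one_v)$.
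Divide row $v$ of the adjacency matrix by $\nu_v$, and let $\alpha$ and
$q$ be the dominant eigenvalue and eigenvector of the result. Then
$\EV$ runs VCG on the bids $b_v/q_v$. The lower bound
$\Phi_\nu\ge\alpha/2$ of \cite{KSM} is correct. The claim that $\EV$
has ratio at most $\alpha$ relies on the inequality
$\nu(c)\ge\sum_vc_v\nu_v$, which fails for a clique with unit costs. We
first show that no mechanism attains ratio $O(\alpha)$ in general.

\begin{theorem}\label{thm:order}
For all $k\ge3$ and $d\ge2k$, there is a graph on $n=dk(k+1)/2$
vertices with the following properties.
\begin{enumerate}
\item $\Phi_\nu\ge d/k$.
\item VCG pays at most $k(k+1)\nu(c)$ whenever $c$ has at most $k-2$
  non-zero entries.
\item $\alpha\le k(k+1)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take a complete $k$-partite graph with parts $A_1,\dots,A_k$ of size
$d$. Add one clique, partitioned into sets $Q_{ij}$ of size $d$ for
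$i<j$. Join $Q_{ij}$ to all parts except $A_i$ and $A_j$.

Let $Z$ be the set of 0/1 vectors with a single 1 in each part $A_i$
and no other 1. Let $Z^-$ consist of the vectors obtained from these by
deleting one 1. Then $|Z|=d^k$ and $|Z^-|=kd^{k-1}$. At $z\in Z$, the
$k$ agents of cost 1 form a clique, so at least $k-1$ of them win. Each
such winner $e$ also wins at $z-\one_e$, and is paid at least 1 there.
Hence some $z\in Z^-$ has total payment at least $(k-1)d/k$.

For this $z$, we have $W(z)=1$. Every vertex of $Q_{ij}$ is
non-adjacent to an agent of cost 1, since $A_i\cup A_j$ contains one.
Its Nash bid is therefore 0. Each part $A_i$ is independent, so it bids
at most 1 in total. By \eqref{eq:nu}, $\nu(z)\le k-1$. This proves the
first claim.

Now let $c$ have at most $k-2$ non-zero entries. Two parts $A_i,A_j$
have cost zero, and so do at least $d/2$ vertices of $Q_{ij}$. These
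vertices are adjacent to each other and to every agent of non-zero
cost. Raising all their bids to $W(c)$ does not change $W$, so
$\nu(c)\ge(d/2)W(c)$. No VCG threshold exceeds $W(c)$, which proves the
second claim. Finally, $\nu_v\ge d/2$ for all $v$, so all row sums of
the scaled matrix are at most $2n/d=k(k+1)$.
\end{proof}

The Vertex Cover lower bounds in \cite{CEGP,KSM} use vectors with at
most two non-zero entries. For $k=4$, such vectors cannot prove a bound
above 20, whereas $\Phi_\nu\ge n/40$. We next show that $\EV$ itself is
not competitive.

\begin{proposition}\label{prop:ev}
For every $d\ge3$, there is a graph on $3d+2$ vertices on which VCG has
frugality ratio at most 2, while $\EV$ has ratio at least $2d/7$.
\end{proposition}

\begin{proof}
Take disjoint cliques $Q_1$ and $Q_2$ of sizes $d+1$ and $2d+1$. Add
one edge from $u\in Q_1$ to $v\in Q_2$.

The VCG profit of an agent $e$ is $W(c)$ minus the largest weight of an
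independent set containing $e$. Raising all bids in one clique by these
profits does not change $W$. So $\nu(c)$ is at least the cheapest cost
plus the total profit of either clique. Hence VCG pays at most
$2\nu(c)$.

By \eqref{eq:nu}, $\nu_w=d$ on $Q_1$ and $\nu_w=2d$ on $Q_2$. By
symmetry, $q$ has a common value $q_1$ on $Q_1\setminus\{u\}$ and a
common value $q_2$ on $Q_2\setminus\{v\}$. Write $\alpha=1+\beta$ and
$\psi(t)=t\beta\bigl(1+\frac{t}{1+t\beta}\bigr)$. The eigenvector
equations read
\[
q_u=(1+d\beta)q_1,\qquad q_v=(1+2d\beta)q_2,\qquad
\frac{q_v}{q_u}=\psi(d),\qquad \frac{q_u}{q_v}=\psi(2d).
\]
Since $q$ is positive, $\beta>0$, and so $\psi(2d)\ge2\psi(d)$. As
$\psi(d)\psi(2d)=1$, we get $q_v/q_u\le1/\sqrt2$. Also, $\psi(d)\le1$
implies $d\beta\le1/(d-1)\le1/2$, so $q_2\ge q_v/2$.

Let $c=\one_u+\one_v$. Every other vertex is non-adjacent to $u$ or to
$v$, so $\nu(c)=1$. Under $\EV$, each of the $2d$ agents in
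$Q_2\setminus\{v\}$ wins with threshold
$q_2(1/q_v-1/q_u)\ge\frac12(1-1/\sqrt2)>1/7$.
\end{proof}

Once clauses of size three are allowed, no other choice of multipliers
helps. A \emph{pruning-and-scaling} mechanism first restricts the
agents to a monopoly-free set. It then runs VCG on bids $b_e/q_e$,
where $q>0$ depends only on that set.

\begin{proposition}\label{prop:scaling}
For every $d\ge2$, there is a set system with $4d$ agents and clauses
of size at most 3 such that $\Phi_\nu\le8$, while every
pruning-and-scaling mechanism has ratio at least $(d-1)/2$.
\end{proposition}

\begin{proof}
There are $d$ pairs $\{u_i,v_i\}$ of \emph{main} agents, and each main
agent $w$ has a partner $w'$. The clauses are the sets $\{w,w'\}$, and
the sets $\{u_i,v_i,w\}$ for main agents $w\notin\{u_i,v_i\}$.

Offer $w'$ the price $b_w$. Offer $w$ the bid of $w'$ plus the bid of
the other agent in her pair. The agents who accept meet every set
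$\{w,w'\}$ and every pair, so they form a feasible set. The payment is
at most $2c(E)$. It remains to show that the Nash bids satisfy
$x(E)\le4\nu$, where $\nu=\nu(c)$. Below, ``cheapest'' refers to $x$.

Every agent lies in some cheapest set, because the other member of her
clause $\{w,w'\}$ is omitted by one. In particular, all bids are at
most $\nu$. In a cheapest set omitting $w$, we may replace $w'$ by $w$.
Hence $x_{w'}\le x_w$, and the partners bid at most $\nu$ in total. If
some cheapest set omits a whole pair, it contains all other main
agents, so the main agents bid at most $3\nu$. Otherwise, the cheapest
sets are the minimum vertex covers of the disjoint paths
$u_i'u_iv_iv_i'$. Then every bid on a path is at most the cost of
covering that path, and again $x(E)\le4\nu$.

Every agent is in a clause of size two, so nobody can be pruned. Given
$q$, choose $i$ minimizing $q^*=\max\{q_{u_i},q_{v_i}\}$, and let
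$c=\one_{u_i}+\one_{v_i}$. A main agent $w$ outside this pair has
threshold at least $q_w/q^*$, so the payment is at least $d-1$. On the
other hand, $W(c)=2$, and $E$ is the union of two complements of
feasible sets, namely $\{u_j,v_j':j\le d\}$ and $\{v_j,u_j':j\le d\}$.
So $\nu(c)\le2$.
\end{proof}

\section{A Linear Program for General Set Systems}

\subsection{Profiles and Offers}

Fix a benchmark $g$ and a parameter $\epsilon\in(0,1]$. Let
$\theta=1+\epsilon$ and $\Lambda=\{0\}\cup\{\theta^i:i\in\mathbb Z\}$.
We write $\up c$ for the vector obtained by rounding each entry of $c$
up to $\Lambda$. Let $N$ be the least power of $\theta$ with
$N\ge n^6$, and let
\[
\Gamma=\{0\}\cup\bigl(\Lambda\cap[1,N^3]\bigr),\qquad\text{so that}\qquad
|\Gamma|=O(\epsilon^{-1}\log n).
\]
A \emph{profile} is a vector $z\in\Gamma^E$. It is \emph{active} if
$N\le\sigma(z)<N^2$. A \emph{line} is specified by an agent $e$ and the
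entries $z_{-e}$.

An \emph{offer} to $e$ is a pair $o=(e,z)$ with $z$ active. It stands
for the promise to hire $e$ at any bid up to $z_e$ when the others bid
$z_{-e}$. Its \emph{price} is $\price(o)=z_e$, and it \emph{covers} the
profiles $(t,z_{-e})$ with $t\le z_e$. It is
\emph{$\lambda$-admissible} if $\price(o)\le\lambda g(z')$ for every
profile $z'$ that it covers.

Given weights $y_o\ge0$ on the $\lambda$-admissible offers, put
\[
f_e(z)=\sum_{o\text{ to }e\text{ covering }z}y_o,\qquad\qquad
P(z)=\sum_{o\text{ covering }z}\price(o)\,y_o .
\]
The program $\LP(\lambda)$ asks for such weights, and for numbers
$a_{z,S}\ge0$ indexed by active $z$ and $S\in\F$, such that
\[
\begin{array}{rll}
\text{(i)}&\sum_{S}a_{z,S}=1&\text{for all active }z,\\[.5ex]
\text{(ii)}&f_e(z)\ge\sum_{S\ni e}a_{z,S}&\text{for all active }z\text{ and all }e,\\[.5ex]
\text{(iii)}&P(z)\le\lambda g(z)&\text{for all profiles }z .
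\end{array}
\]
Let $\rho$ be the least $\lambda\ge n^{-2}$ for which $\LP(\lambda)$ is
feasible. The minimum is attained: the set of admissible offers is
constant on some interval $[\rho,\rho+\delta)$, and there the
constraints are linear in $(y,a,\lambda)$.

\begin{lemma}\label{lem:offers}
\begin{enumerate}
\item[(a)] If $z$ is active and $f_e(z)>0$, then $(e,z)$ is
  $\lambda$-admissible.
\item[(b)] Let $\lambda\le n$. Every $\lambda$-admissible offer has
  price less than $N^3$, and every profile $z'$ that it covers
  satisfies $N/n^3\le\sigma(z')<N^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Some admissible offer to $e$ covers $z$. Lowering its price to
$z_e$ keeps it admissible.

(b) Let $(e,z)$ be the offer, and let $z^0=(0,z_{-e})$. Admissibility
gives $z_e\le n^3\sigma(z^0)<n^3N^2<N^3$. It follows that
$N\le\sigma(z)\le\max\{z_e,\sigma(z^0)\}\le n^3\sigma(z^0)$. Finally,
$z^0\le z'\le z$.
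\end{proof}

\subsection{Lower Bounds from Weights on Cost Vectors}

\begin{lemma}\label{lem:lower}
$\rho\le\Phi_g$. In particular, $\rho\le n$.
\end{lemma}

\begin{proof}
Take a mechanism with ratio $\lambda$. For each active $z$, set
$a_{z,S}=1$ for the winning set $S$ at $z$. On each line, set $y_o=1$
for the offer $o=(e,z)$ at the highest active profile $z$ at which $e$
wins, if there is one. Constraints (i) and (ii) hold. At every profile
covered by $o$, agent $e$ wins and is paid at least $\price(o)$. This
gives both admissibility and (iii).
\end{proof}

Thus any proof that $\LP(\lambda)$ is infeasible shows that
$\Phi_g\ge\lambda$. By Farkas' Lemma, the program is infeasible exactly
when there are weights $\mu(z)\ge0$ on profiles, and $w_e(z)\ge0$ on
active profiles, such that
\begin{align*}
\sum_{\text{active }z\text{ covered by }o}w_e(z)
&\le\price(o)\sum_{z\text{ covered by }o}\mu(z)
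&&\text{for all admissible offers $o$ to $e$},\\
\sum_{z\text{ active}}\ \min_{S\in\F}\sum_{e\in S}w_e(z)
&>\lambda\sum_z\mu(z)g(z).
\end{align*}
One may think of $\mu$ as a correlated prior and of $w$ as virtual
costs. Up to scaling, the proof of Theorem~\ref{thm:order} takes $\mu$
uniform on $Z^-$, and $w_e(z)=z_e$ for $z\in Z$.

\subsection{Schedules and a General Design Approach}

Let $\lambda\le n$. A \emph{schedule of cost $K$} is a weighting $y$ of
the $\lambda$-admissible offers that satisfies (i) and (ii) for some
$a$, and has $P(z)\le Kg(z)$ for all profiles $z$. It is
\emph{integral} if all weights are 0 or 1. A schedule concerns only one
range of scales. The next theorem shows that this is enough.

\begin{theorem}\label{thm:assembly}
A schedule of cost $K\ge n^{-2}$ yields a truthful-in-expectation
mechanism that pays at most $6K\,g(\up c)$ on every cost vector $c$. If
the schedule is integral, the mechanism is deterministic.
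\end{theorem}

\begin{proof}
On each line with total weight above 1, keep only the unit of weight
with the highest prices. This replaces $f_e(z)$ by $\min\{1,f_e(z)\}$
and does not increase $P$. So we may assume that each line has weight
at most 1.

Let $[t]=0$ for $t<1$, and $[t]=\min\{t,N^3\}$ otherwise. For a bid
vector $b$ and $j\in\mathbb Z$, define the profile
$b^j=[\,\up b/N^j]$, coordinate by coordinate. We hire agent $e$ with
probability
\[
X_e(b)=\min\Bigl\{1,\ \sum_{j}f_e(b^j)\Bigr\}\quad\text{if }b_e>0,
\qquad X_e(b)=1\quad\text{if }b_e=0 .
\]
This is non-increasing in $b_e$, and we pay according to
\eqref{eq:payment}.

We first check feasibility. Let $s=\sigma(\up b)$ and $s_j=s/N^j$, so
that $\sigma(b^j)=[s_j]$. If $s=0$, the agents who bid zero form a
feasible set. Otherwise $N\le s_j<N^2$ for some $j$, and $b^j$ is
active. In both cases, $X(b)$ dominates a convex combination of
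indicator vectors of feasible sets. Since supersets are feasible, some
distribution over $\F$ has exactly the marginals $X(b)$. If the
schedule is integral, then $X(b)$ is itself the indicator vector of a
feasible set.

Next, we bound the payment. Consider an admissible offer $o=(e,z)$ with
$z_{-e}=b^j_{-e}$. Its price is below $N^3$, so it covers $b^j$ exactly
when $b_e\le N^j\max\{\price(o),1/\theta\}$. Bounding $X_e$ by the sum
over $j$ in \eqref{eq:payment}, we see that the total expected payment
is at most
\[
\sum_j\ \sum_{o\text{ covering }b^j}y_o\,N^j\max\{\price(o),1/\theta\}
\ \le\ \sum_{j\in J}N^j\bigl(P(b^j)+n\bigr).
\]
Here $J$ is the set of indices for which some admissible offer covers
$b^j$. By Lemma~\ref{lem:offers}(b), every $j\in J$ has
$N/n^3\le s_j<N^2$. Since $n^3N<N^2$, there are at most two such
indices.

Fix $j\in J$ and put $u=\up b/N^j$. We claim that $g(b^j)\le2g(u)$. For
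monotone $g$, this follows from $b^j\le u$. For $g=\nu$, truncating $u$
at $N^3>n^2s_j$ does not change $\nu$, and the remaining entries change
by less than 1. By Lemma~\ref{lem:nu},
$\nu(b^j)\le\nu(u)+2n^2\le2\nu(u)$, because $\nu(u)\ge s_j\ge n^3$.

Hence $N^jP(b^j)\le2Kg(\up b)$. Also,
$nN^j=ns/s_j\le n^4s/N\le s/n^2\le Kg(\up b)$. Summing over $J$
completes the proof.
\end{proof}

A solution of $\LP(\rho)$ is a schedule of cost $\rho$. For
$\epsilon=1/(6n^4)$, Lemma~\ref{lem:nu}(d) gives
$\nu(\up c)\le2\nu(c)$. We have therefore proved the following.

\begin{theorem}\label{thm:random}
Let $g=\nu$ and $\epsilon=1/(6n^4)$. For every set system, a solution
of $\LP(\rho)$ yields a truthful-in-expectation mechanism with
frugality ratio at most $12\rho\le12\Phi_\nu$.
\end{theorem}

To obtain deterministic mechanisms, it now suffices to find cheap
integral schedules. We do this in two different ways.

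\section{A Mechanism for Set Cover}

Suppose that the set system has $m$ clauses, each of size at most $r$.
In a Set Cover auction, $m$ is at most the number of elements to be
covered, and $r$ is at most their maximum frequency.

\begin{theorem}\label{thm:setcover}
Let $g=\nu$ and $\epsilon=1/(6n^4)$. There is a deterministic truthful
mechanism with frugality ratio at most $12r\rho$, and one with ratio
$O(\log mn)\cdot\rho$. In particular, the first is $24$-competitive for
Vertex Cover.
\end{theorem}

By Theorem~\ref{thm:assembly} and Lemma~\ref{lem:nu}(d), the theorem
follows from the next two lemmas. Fix a solution of $\LP(\rho)$, and
write $f(o)=f_e(z)$ for $o=(e,z)$. By (i) and (ii), every active $z$
and every clause $B$ satisfy $\sum_{e\in B}f_e(z)\ge1$. Both lemmas
select at most one offer on each line. The selected offers have
$f(o)>0$, so they are admissible by Lemma~\ref{lem:offers}(a).

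\begin{lemma}
There is an integral schedule of cost $r\rho$.
\end{lemma}

\begin{proof}
On each line, select the highest offer $o$ with $f(o)\ge1/r$, if there
is one. At an active $z$, every clause contains an agent $e$ with
$f_e(z)\ge1/r$, and the offer selected on her line covers $z$. So the
agents with a selected offer covering $z$ form a feasible set.

Suppose that a selected offer $o$ to $e$ covers a profile $z'$. Every
offer counted in $f(o)$ also covers $z'$, and has price at least
$\price(o)$. So $\price(o)\le r\,\price(o)f(o)$ is at most $r$ times
the contribution of $e$ to $P(z')$.
\end{proof}

\begin{lemma}
There is an integral schedule of cost $O(\log mn)\cdot\rho$.
\end{lemma}

\begin{proof}
Let $k=1+\ln\bigl((m+1)(n|\Gamma|+1)\bigr)=O(\log mn)$. For each line,
draw $\xi$ independently and uniformly from $(0,1]$. Select the highest
offer $o$ on the line with $f(o)\ge\xi/k$, if there is one.

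An active $z$ is covered by a selected offer to $e$ with probability
$\min\{1,kf_e(z)\}$, independently for different $e$. So a given clause
is missed at $z$ with probability at most $\mathrm{e}^{-k}$.

Each offer $o$ is selected with probability at most $ky_o$. Hence the
total price of the selected offers covering a profile $z$ has mean at
most $k\rho g(z)$. It is a sum of $n$ independent terms, and each is at
most $\rho g(z)$ by admissibility. It exceeds $6k\rho g(z)$ with
probability at most $2^{-6k}\le\mathrm{e}^{-k}$.

The event that one of these failures occurs at $z$ has probability at
most $(m+1)\mathrm{e}^{-k}$. It depends only on the $n$ lines through
$z$, so it shares variables with at most $n|\Gamma|$ other such events.
By the Local Lemma, some outcome has no failure.
\end{proof}

\section{A Mechanism for Arbitrary Set Systems}

A general set system can have exponentially many clauses, so selecting
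offers independently on different lines loses too much. Instead, we
select one feasible set for each profile.

This also leads to a simpler lower bound. For active $z$, let
$\F_\lambda(z)$ consist of the feasible sets $S$ such that $(e,z)$ is
$\lambda$-admissible for all $e\in S$. Given weights $\mu\ge0$ on
profiles, define the \emph{multipliers}
\[
M_e(z)=\sum_{t\in\Gamma,\ t\le z_e}\mu(t,z_{-e}).
\]
Put $h=\theta/\epsilon\le2/\epsilon$. We say that $\mu$ \emph{refutes}
$\lambda$ if
\begin{equation}\label{eq:refute}
\sum_{z\text{ active}}\ \min_{S\in\F_\lambda(z)}\ \sum_{e\in S}M_e(z)\,z_e
\ >\ h\lambda\sum_z\mu(z)\,g(z),
\end{equation}
where an empty minimum is infinite. The inner minimum is the cost of a
cheapest set under scaled bids, as in \cite{CEGP,KSM}. The difference
is that the multipliers now depend on the bids.

\begin{theorem}\label{thm:general}
Let $(E,\F)$ be any set system, and let $n^{-2}\le\lambda\le n$. If
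some $\mu$ refutes $\lambda$, then $\Phi_g\ge\rho>\lambda$. If no $\mu$
refutes $\lambda$, then the following hold.
\begin{enumerate}
\item If $g$ is monotone and $\epsilon=1$, there is a deterministic
  truthful mechanism with frugality ratio
  $O(\log n/\log\log n)\cdot\lambda$.
\item If $g=\nu$ and $\epsilon=1/\log n$, there is a deterministic
  truthful mechanism that pays at most
  $O(\log n)\cdot\lambda\cdot\nu(\up c)$ on every $c$.
\end{enumerate}
In particular, both conclusions hold for $\lambda=\rho\le\Phi_g$.
\end{theorem}

We first turn the absence of a refutation into a random choice of sets
(Lemma~\ref{lem:minimax}). We then fix this choice
(Lemma~\ref{lem:profiles}).

\subsection{Choosing One Set for Each Profile}

Suppose that a set $S(z)\in\F_\lambda(z)$ is given for each active $z$,
and put $S(z)=\emptyset$ for the other profiles. Selecting all offers
$(e,z)$ with $e\in S(z)$ gives an integral schedule. The total price of
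its offers covering $z$ is
\[
L(z)=\sum_{e\in E}\ \sum_{t\in\Gamma,\ t\ge z_e}t\cdot
\one\bigl[e\in S(t,z_{-e})\bigr].
\]
Note that the sets need not come from a monotone selection rule.

\begin{lemma}\label{lem:minimax}
No $\mu$ refutes $\lambda$ if and only if there are random sets
$S(z)\in\F_\lambda(z)$ with $\mathbb E[L(z)]\le h\lambda g(z)$ for all
profiles $z$. Such sets exist if $\LP(\lambda)$ is feasible.
\end{lemma}

\begin{proof}
Exchanging the order of summation gives
\[
\sum_z\mu(z)L(z)=\sum_{z\text{ active}}\ \sum_{e\in S(z)}M_e(z)\,z_e .
\]
The least possible value of this expression is the left side of
\eqref{eq:refute}. The equivalence now follows from the minimax
theorem.

Given a solution of $\LP(\lambda)$, let $S(z)=S$ with probability
$a_{z,S}$. Then $S(z)\in\F_\lambda(z)$ by Lemma~\ref{lem:offers}(a),
and $\Pr[e\in S(z)]\le f_e(z)$. The elements of $\Gamma$ up to a value
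$p$ sum to at most $hp$. Therefore
\[
\mathbb E[L(z)]\ \le\sum_{o\text{ covering }z}y_o
\sum_{t\in\Gamma,\ t\le\price(o)}t\ \le\ hP(z)\ \le\ h\lambda g(z).
\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:profiles}
Suppose that no $\mu$ refutes $\lambda$. Let $k\ge2h$ satisfy
\[
\mathrm{e}\cdot(2\mathrm{e}h/k)^k\cdot\bigl(n^2|\Gamma|^2+1\bigr)\le1 .
\]
Then there is an integral schedule of cost $(2h+k)\lambda$.
\end{lemma}

\begin{proof}
Take the distributions from Lemma~\ref{lem:minimax}. Write
$L(z)=z(S(z))+Y(z)$, where $Y(z)$ collects the terms with $t>z_e$. By
Markov's inequality, $z(S(z))\le2h\lambda g(z)$ with probability at
least $1/2$. Condition each distribution on this event, which at most
doubles every probability. Now draw the sets $S(z)$ independently.

The terms of $Y(z)$ come from distinct profiles, so they are
independent. Each is at most $\lambda g(z)$, because only admissible
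offers are selected. Moreover, $\mathbb E[Y(z)]\le2h\lambda g(z)$. By
the Chernoff bound,
\[
\Pr[\,Y(z)>k\lambda g(z)\,]\le(2\mathrm{e}h/k)^k .
\]
This event depends on at most $n|\Gamma|$ of the sets, and each set
affects at most $n|\Gamma|$ such events. By the Local Lemma, some
outcome has $Y(z)\le k\lambda g(z)$ for all $z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
If $\mu$ refutes $\lambda$, then $\LP(\lambda)$ is infeasible by
Lemma~\ref{lem:minimax}, so $\lambda<\rho\le\Phi_g$. Otherwise, we
apply Lemma~\ref{lem:profiles} and Theorem~\ref{thm:assembly}. For
$\epsilon=1$, we have $h=2$ and may take $k=O(\log n/\log\log n)$.
Monotonicity then gives $g(\up c)\le g(2c)=2g(c)$. For
$\epsilon=1/\log n$, we have $h\le2\log n$ and may take $k=O(\log n)$.
\end{proof}

\subsection{Restricting to a Cheapest Monopoly-Free Set}

For the benchmark $\kappa$, the multiplicative loss can be made
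constant.

\begin{theorem}\label{thm:additive}
For every set system, the linear program yields a deterministic
truthful mechanism with frugality ratio $O(\Phi_\kappa+\log n)$ against
$\kappa$.
\end{theorem}

The mechanism first restricts the agents to an inclusion-minimal
monopoly-free set $U$ of least total bid, with ties broken in a fixed
order. Within $U$, minimality implies that $\sigma$ is the largest
cost. So the total cost $g(c)=c(U)$ is a monotone benchmark for the
restricted system. Let $\rho_U$ be the value of its program for
$\epsilon=1$.

\begin{lemma}\label{lem:sum}
The system restricted to $U$ has an integral schedule of cost
$O(\rho_U+\log n)$.
\end{lemma}

\begin{proof}
We modify the proof of Lemma~\ref{lem:profiles}, with $\lambda=\rho_U$
and $h=2$. Call $e$ \emph{dominant} in $z$ if $z_e$ exceeds the sum of
the other entries. A profile has at most one dominant agent. After the
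first conditioning, condition further on the more likely of the two
events that this agent is, or is not, in $S(z)$. This at most doubles
all probabilities again, so $\mathbb E[Y(z)]\le8\lambda g(z)$.

Consider the term of $Y(z)$ for $(t,z_{-e})$. If $e$ is dominant in
this profile, the term is constant. The constant terms sum to at most
$8\lambda g(z)$. Every other term is at most $g(z)$. For
$k\ge48\lambda$, their sum exceeds $kg(z)$ with probability at most
$2^{-k}$. The Local Lemma applies with $k=48\lambda+O(\log n)$, and
gives a schedule of cost $12\lambda+k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:additive}]
After restricting to $U$, run the mechanism obtained from
Lemma~\ref{lem:sum} and Theorem~\ref{thm:assembly}. If an agent in $U$
lowers her bid, the same set $U$ is selected. This is the composability
condition of \cite{AH}, also used in \cite{KSM}. So the combined rule
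is monotone, and no threshold exceeds its value in the second stage.
The payment is thus $O(\rho_U+\log n)\cdot c(U)$, and
$c(U)=\kappa(c)$.

It remains to bound $\rho_U$. Take any mechanism for $(E,\F)$ with
ratio $\lambda$ against $\kappa$. Fix the bids outside $U$ at a value
larger than $\lambda z(U)$ for all of the finitely many profiles $z$ of
the restricted system. On each such profile, the mechanism pays at most
$\lambda z(U)$, so it hires only agents in $U$. The proof of
Lemma~\ref{lem:lower} then shows that the restricted program is
feasible for $\lambda$. Hence $\rho_U\le\max\{\Phi_\kappa,1\}$.
\end{proof}

\begin{remark}
For all values of $\epsilon$ used above, the program has size
$2^{O(n\log n)}$, and its coefficients require only values of $g$. The
algorithm of Moser and Tardos \cite{MT} finds the integral schedules in
expected time polynomial in this size. Once a schedule is fixed, the
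mechanism only looks up entries in it. By comparison, an exhaustive
search over all selection rules on the profiles takes doubly
exponential time.
\end{remark}

\section{Directions for Future Work}

We have given one lower bound technique for all set systems, and shown
that it is nearly tight by turning its linear program into mechanisms.

The main remaining question concerns deterministic mechanisms under
$\nu$ when there are exponentially many clauses. As
Proposition~\ref{prop:ev} illustrates, a mechanism may have to
recognize near-ties, and this requires a fine grid. On such a grid,
rounding by profiles loses a factor $1/\epsilon$, and rounding by lines
loses $\log m$. We do not know whether $\Phi_\nu$ is always within a
polylogarithmic factor of $\rho$. We also do not know whether the
factor $\log n/\log\log n$ in Theorem~\ref{thm:general} is necessary.

A second direction is to solve the program for particular classes, such
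as perfect matchings. For $k$-flows, its optimum is governed by an
eigenvalue \cite{CEGP}, but Theorem~\ref{thm:order} shows that general
certificates must use cost vectors with many non-zero entries. They may
still have a short description. For instance, for the benchmark
$\kappa$, can the weights in \eqref{eq:refute} be taken to be a product
distribution, at a polylogarithmic loss?

\end{document}
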